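\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\len}[1]{\|#1\|}

\begin{document}
\title[Strong Law for the contact process]{Strong Law of Large Numbers for the contact process on trees and acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi$ be an irreducible finite range contact process on a regular tree of degree at least three or, more generally, on a finitely generated acylindrically hyperbolic group. Let $r$ be the exponential growth rate of the expected number of infected sites. Whenever the process survives, we prove that $e^{-rt}|\xi_t|$ converges almost surely, and that the limit is positive exactly on the event of survival. We also prove that the empirical law of the configuration seen from an infected site converges almost surely to a deterministic law. The results hold in both the weak and the strong survival phase, and they include first passage percolation with exponential weights. They sharpen and extend the bounds on the mean obtained for trees by Morrow, Schinazi and Zhang, and they establish convergence to an eigenmeasure in the sense of Swart. The proof carries the two-step martingale method of Engl\"ander, Harris and Kyprianou for branching diffusions over to a system without the branching property.
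\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{Model}
Let $\Gamma$ be an infinite group with identity $o$. Let $\lambda:\Gamma\setminus\{o\}\to[0,\infty)$ have a finite support $S$ which generates $\Gamma$ as a semigroup, and let $\delta\ge0$. In the \emph{$(\Gamma,\lambda,\delta)$-contact process}, an infected site $x$ infects $xs$ at rate $\lambda(s)$ and recovers at rate $\delta$. If $S$ is symmetric and $\lambda$ is constant on $S$, this is the usual contact process on a Cayley graph. The case $\delta=0$ is the Eden--Richardson growth model.

We use the graphical construction \cite{L}. Arrows from $x$ to $xs$ and recovery marks at $x$ arrive according to independent Poisson processes with rates $\lambda(s)$ and $\delta$. The set $\xi^x_t$ consists of those $y$ for which $(y,t)$ can be reached from $(x,0)$ by moving forward in time, using arrows and avoiding recovery marks. The process started from $A$ is $\xi^A_t=\bigcup_{x\in A}\xi^x_t$, and we write $\xi_t=\xi^o_t$. It \emph{survives} if $P(\xi_t\ne\emptyset\text{ for all }t)>0$. The \emph{dual} process $\xi^\dagger$ is the contact process with rates $\lambda(s^{-1})$ and $\delta$. For fixed $t$ and $D\subset\Gamma$,
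\begin{equation}\label{duality}
\{x:\xi^x_t\cap D\neq\emptyset\}\ \text{ has the law of }\ \xi^{\dagger D}_t .
\end{equation}

The function $t\mapsto E|\xi_t|$ is submultiplicative. Hence the \emph{growth rate}
\[
r:=\lim_{t\to\infty}t^{-1}\log E|\xi_t|\in[-\delta,\infty)
\]
exists, and $E|\xi_t|\ge e^{rt}$ for all $t$.

To record the shape of the infection as well as its size, let $\mathcal P$ be the compact space of subsets of $\Gamma$ containing $o$, with the product topology. For finite $A$, define a random measure $X^A_t$ on $\mathcal P$ by
\[
\langle f,X^A_t\rangle=\sum_{y\in\xi^A_t}f(y^{-1}\xi^A_t),\qquad f\in C(\mathcal P).
\]
Thus each infected site is regarded as a particle whose type is the configuration seen from that site, and $\langle 1,X_t^A\rangle=|\xi^A_t|$.

\begin{definition}[see \cite{O}]
An isometric action of $\Gamma$ on a metric space is \emph{acylindrical} if for every $R$ there are $\ell$ and $N$ such that, for any two points at distance at least $\ell$, at most $N$ elements of $\Gamma$ move both points by at most $R$. The group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a Gromov hyperbolic geodesic space.
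\end{definition}

\begin{assumption}\label{standing}
Except in the discussion of earlier work and in Remark \ref{limits}, $\Gamma$ is acylindrically hyperbolic.
\end{assumption}

This covers the regular trees of degree at least three and all non-elementary hyperbolic groups. Further cases are listed in Section \ref{Examples}.

\subsection{Motivation}
On $\mathbb Z^d$ a surviving contact process fills a region of linearly growing diameter, and the shape theorem describes its growth. On a tree, a fixed proportion of the infected sites lies next to healthy territory, and the process is expected to grow like a supercritical branching process. The following results support this picture.

\begin{theorem}[Known results on the mean]\label{known}
\
\begin{itemize}
\item[(i)] \cite{MSZ} For the nearest neighbour contact process on a regular tree of degree at least three, $e^{rt}\le E|\xi_t|\le Ce^{rt}$ for all $t\geq 0$.
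\item[(ii)] \cite{Sw} If $\Gamma$ is nonamenable and the process survives, then $r>0$.
\end{itemize}
\end{theorem}

For a branching process, the Kesten--Stigum theorem says much more, and it suggests three questions. Does $e^{-rt}E|\xi_t|$ converge? Does $e^{-rt}|\xi_t|$ converge almost surely, with a positive limit on survival? Do the proportions of the various types converge?

The obstacle is that infections descending from different sites coalesce. In the strong survival phase this interaction never stops: there is an expanding region in which the infection has positive density, and $|\xi_t|$ counts a union of overlapping families.

For branching diffusions, Engl\"ander, Harris and Kyprianou \cite{EHK} proved a Strong Law of Large Numbers (SLLN) in two steps. First, a moment bound and the Borel--Cantelli lemma show that the population at time $t+s$ is close to its conditional expectation at time $t$. Second, ergodicity of the expectation semigroup, uniformly over the states occupied at time $t$, identifies this conditional expectation with a multiple of a martingale. We follow this plan. In \cite{EHK} the uniform ergodicity is a hypothesis on a one-particle motion, the spine. Here it concerns a semigroup acting on functions of finite subsets of $\Gamma$, and most of our work consists in proving it.

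\subsection{Main results}

\begin{theorem}[SLLN]\label{SLLN}
Suppose that the process survives. Then $r>0$, and there is a probability measure $\pi$ on $\mathcal P$ with the following property. For every finite nonempty $A\subset\Gamma$ there is a random variable $W^A$ such that
\begin{equation}\label{strong.law}
\lim_{t\to\infty}e^{-rt}\langle f,X^A_t\rangle=\langle f,\pi\rangle\,W^A,\qquad f\in C(\mathcal P),
\end{equation}
almost surely and in $L^2$. In particular $e^{-rt}|\xi^A_t|\to W^A$. Moreover, almost surely, $W^A>0$ if and only if $\xi^A_t\neq\emptyset$ for all $t$.
\end{theorem}

The second theorem describes the expectation. Part (ii) is the uniform ergodicity mentioned above.

\begin{theorem}[Growth in expectation]\label{mean}
\
\begin{itemize}
\item[(i)] For every $\delta\geq0$ there is $C<\infty$ such that $e^{rt}\le E|\xi_t|\le Ce^{rt}$ for all $t\ge0$.
\item[(ii)] Suppose that $r>0$. Then $h(A):=\lim_{t\to\infty}e^{-rt}E|\xi^A_t|$ exists for all finite $A$. It satisfies $Eh(\xi^A_t)=e^{rt}h(A)$ and $c|A|\le h(A)\le C|A|$, with $c>0$. There is a probability measure $\pi$ on $\mathcal P$ such that
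\[
\lim_{t\to\infty}\ \sup_{0<|A|<\infty}\frac1{|A|}\Big|e^{-rt}E\langle f,X^A_t\rangle-\langle f,\pi\rangle h(A)\Big|=0,\qquad f\in C(\mathcal P).
\]
\end{itemize}
\end{theorem}

The measure $\pi$ is the same in both theorems. The variable $W^A$ is the limit of the martingale
\[
W^A_t=e^{-rt}h(\xi^A_t),
\]
and $EW^A=h(A)$.

Following \cite{Sw}, call a nonzero locally finite measure $\nu$ on the nonempty subsets of $\Gamma$ an \emph{eigenmeasure} with eigenvalue $r$ if $\int\nu(\mathrm dB)P(\xi^B_t\in\cdot\,)=e^{rt}\nu$ on nonempty sets, for all $t$.

\begin{corollary}\label{eigen}
Suppose that the process survives. The measures $e^{-rt}\sum_{x\in\Gamma}P(\xi^x_t\in\cdot\,)$, restricted to nonempty sets, converge vaguely to a $\Gamma$-invariant eigenmeasure $\nu$ with eigenvalue $r$. It is determined by
\[
\nu\{B:B\cap D\neq\emptyset\}=\lim_{t\to\infty}e^{-rt}E|\xi^{\dagger D}_t|,\qquad D\text{ finite},
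\]
and $\pi=\nu(\,\cdot\mid o\in B)$.
\end{corollary}

\subsection{Outline}
Section \ref{detailed} relates the results and methods to the literature. Section \ref{Examples} contains examples, and Section \ref{Proofs} the proofs.

\section{Detailed comparison with earlier results}\label{detailed}

\emph{Trees.} The exponential growth rate on regular trees was studied by Madras and Schinazi \cite{MS}, and the bounds of Theorem \ref{known}(i) are due to Morrow, Schinazi and Zhang \cite{MSZ}. Their proof uses the fact that a finite subset of a tree borders proportionally many disjoint empty subtrees. See \cite{L} for the surrounding theory. Lalley and Su \cite{LS}, in their study of random regular graphs, showed that $r$ also governs the size of a surviving infection on the logarithmic scale. To our knowledge, the limits in Theorem \ref{SLLN} and Theorem \ref{mean}(ii) are new for $\delta>0$ even on trees.

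\emph{General groups.} Swart \cite{Sw} introduced eigenmeasures in order to describe the process seen from a typical infected site. He also observed that an eigenmeasure of the dual process gives an eigenfunction such as our $h$. He constructed eigenmeasures as cluster points of normalized time averages, leaving open the convergence without averaging. Sturm and Swart \cite{SS} proved this convergence for subcritical processes, where the limit is carried by finite sets. Corollary \ref{eigen} proves it throughout the survival phase for the groups of Assumption \ref{standing}.

\emph{Percolation.} The closest analogue is due to Hutchcroft \cite{H24} and concerns intrinsic balls in supercritical percolation on quasi-transitive graphs. He shows that the mean volume grows purely exponentially when the two-point matrix is bounded on $\ell^2$. He also shows that the exponentially normalized volume of an infinite cluster has a positive lower limit. These are bounds rather than limit theorems. We need no $\ell^2$ condition, and use the geometry of the group instead.

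\emph{Methods.} The two-step argument of Section \ref{lattice} comes from \cite{EHK}. Our $h$ and $\pi$ correspond to the ground states $\phi$ and $\widetilde\phi$ of that paper. Since Theorem \ref{mean}(ii) is uniform over all finite sets, its condition on the spread of the support is not needed. The strategy of treating lattice times first goes back to Asmussen and Hering \cite{AH}.

Lemma \ref{origin} is a relative of a lemma of Benjamini and Schramm \cite{BS} on how a finite set looks from a typical one of its points. That lemma was adapted to percolation on hyperbolic graphs by Hutchcroft \cite{H19}, and on acylindrically hyperbolic groups by Choi and Seo \cite{CS}. We prove the version we need directly. The insertion of separating elements to obtain supermultiplicativity, as in Lemmas \ref{extend} and \ref{product}, is familiar from the study of growth of groups \cite{AL,FS}. The argument of Section \ref{ergodic} is of Doeblin type. The usual minorization is replaced there by an estimate on the effect of adding one infected site.

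\section{Examples}\label{Examples}

\begin{example}[Regular trees]
The tree of degree $k\ge3$ is a Cayley graph of the free product of $k$ copies of $\mathbb Z/2\mathbb Z$. With $\delta=1$, the nearest neighbour process has two critical infection rates $\lambda_1<\lambda_2$, for global and for local survival respectively \cite{L}. Theorem \ref{SLLN} holds at every infection rate above $\lambda_1$, including $\lambda_2$ and all larger rates.
$\hfill\diamond$
\end{example}

\begin{example}[Other groups]
Assumption \ref{standing} holds for the following finitely generated groups \cite{O}:
\begin{itemize}
\item non-elementary hyperbolic groups, such as fundamental groups of closed hyperbolic manifolds;
\item free products of two nontrivial groups, other than the infinite dihedral group, for instance $\mathbb Z^2*\mathbb Z^2$;
\item mapping class groups of closed surfaces of genus at least two, and $\mathrm{Out}(F_n)$ for $n\geq2$.
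\end{itemize}
The theorems apply to every locally finite Cayley graph of these groups, and the rates need not be symmetric.
$\hfill\diamond$
\end{example}

\begin{example}[First passage percolation]
Let $\delta=0$, let $S$ be symmetric and let $\lambda=1$ on $S$. Then $\xi_t$ is distributed, as a process, like the ball of radius $t$ in first passage percolation with independent exponential weights of mean one. By Theorem \ref{SLLN}, its volume is asymptotic to $We^{rt}$ with $W>0$. Equivalently, the passage time $T_n$ to the $n$th closest vertex satisfies
\[
T_n-r^{-1}\log n\to-r^{-1}\log W\qquad\text{a.s.}
\]
On the tree of degree $k$ this can be checked by hand. A connected set $A$ has $(k-2)|A|+2$ boundary edges, so $|\xi_t|+2/(k-2)$ is a linear birth process. Hence $r=k-2$, and $W$ has the Gamma law with shape $k/(k-2)$. No such reduction is available on a surface group, or on the tree when $\delta>0$.
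$\hfill\diamond$
\end{example}

\begin{remark}[Limits of the method]\label{limits}
Our proof does not cover all nonamenable groups. On $F_2\times\mathbb Z$, Lemma \ref{product} fails when $A=B$ is a long interval in the centre. The proof also gives no rate of convergence, because it uses compactness.
$\hfill\diamond$
\end{remark}

\section{Proofs}\label{Proofs}

The letters $c$ and $C$ denote positive finite constants which may change from line to line. They never depend on time or on the initial set.

\subsection{Geometric preliminaries}
By a theorem of Balasubramanya \cite{Ba}, $\Gamma$ has a generating set, in general infinite, whose Cayley graph $\mathbb X$ is quasi-isometric to a tree, and such that the action of $\Gamma$ on $\mathbb X$ is acylindrical and non-elementary. All distances below refer to the left-invariant metric $d$ of $\mathbb X$. \emph{Balls in this metric may be infinite.} Put $\len x=d(o,x)$ and
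\[
(x|y)_a=\tfrac12\big(d(a,x)+d(a,y)-d(x,y)\big),\qquad (x|y)=(x|y)_o .
\]
This product is $1$-Lipschitz in each of its three arguments. The definition gives
\begin{gather}
(x|y)=\len a+(x|y)_a-(x|o)_a-(y|o)_a,\label{id1}\\
(g|gb)=\len g-(g^{-1}|b),\qquad d(a,a')=(z|a')_a+(z|a)_{a'}.\label{id2}
\end{gather}
For an integer $t\ge0$, a \emph{cone of level $t$} is a connected component of the subgraph of $\mathbb X$ induced on $\{x:\len x\ge t\}$. The cones form a rooted tree under inclusion.

There are positive integers $\kappa,\ell_0,N_0,K$ with the following properties.
\begin{itemize}
\item[(G1)] $(x|z)_a\ge\min\{(x|y)_a,(y|z)_a\}-\kappa$ for all $a,x,y,z$.
\item[(G2)] If $t\le(x|y)_a$, the points at distance $t$ from $a$ on any two geodesics $[a,x]$ and $[a,y]$ are within distance $\kappa$ of each other.
\item[(G3)] If $(x|y)\ge t$, then $x$ and $y$ lie in the same cone of level $t$. If they lie in the same cone of level $t$, then $(x|y)\ge t-\kappa$.
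\item[(G4)] If $d(x,y)\ge\ell_0$, at most $N_0$ elements of $\Gamma$ move both $x$ and $y$ by at most $4\kappa$.
\item[(G5)] There are $\alpha,\beta\in\Gamma$ which freely generate a free subgroup, and such that $j/K-K\le(v|w)\le Kj+K$ whenever $v,w$ are reduced words in $\alpha^{\pm1},\beta^{\pm1}$ whose longest common prefix has length $j$.
\end{itemize}
Here (G1) and (G2) express hyperbolicity, and (G4) is acylindricity. The first half of (G3) holds because $[x,y]$ stays at distance at least $(x|y)$ from $o$. The second half is the bottleneck property of quasi-trees \cite{Ma}: every path from $x$ to $y$ passes within bounded distance of every point of $[x,y]$. For (G5), take high powers of two independent loxodromic elements \cite{O}. They generate a quasi-isometrically embedded free group, and such an embedding distorts Gromov products at most affinely \cite{GH}. By (G5), $\Gamma$ is nonamenable.

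\begin{lemma}\label{count}
For all $b,x\in\Gamma$ and all integers $u\ge0$,
\[
\big|\{g:\len g\le u,\ (gb|x)\ge u+\ell_0\}\big|\le N_0\big(1+\min\{2u,\len b\}\big).
\]
\end{lemma}

\begin{proof}
Fix geodesics $[o,x]$ and $[o,b]$, and let $x_t$ and $b_t$ be their points at distance $t$ from $o$. Take $g$ in the set and $t\in\{u,u+\ell_0\}$. By (G2), $x_t$ is within $\kappa$ of the point $q\in[o,gb]$ with $\len q=t$. Now
\[
d(q,gb)=\len{gb}-t\le\len{gb}-\len g\le(o|g)_{gb}.
\]
So, by (G2) again, $q$ is within $\kappa$ of the point of $g[o,b]$ at distance $\len{gb}-t$ from $gb$. Thus $g^{-1}x_u$ and $g^{-1}x_{u+\ell_0}$ are within $2\kappa$ of $b_j$ and $b_{j+\ell_0}$ respectively, where $j=\len b-\len{gb}+u$ lies between $0$ and $\min\{2u,\len b\}$. If $g$ and $g'$ give the same $j$, then $g'g^{-1}$ moves both $x_u$ and $x_{u+\ell_0}$ by at most $4\kappa$. Now apply (G4).
\end{proof}

\begin{lemma}\label{extend}
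There are $f_1,f_2,f_3\in\Gamma$ and $K'<\infty$ such that, for all $g,b\in\Gamma$, some $f\in\{f_1,f_2,f_3\}$ satisfies $(g|gfb)\ge\len g-K'$.
\end{lemma}

\begin{proof}
Take $\alpha^n$, $\beta^n$ and $(\alpha\beta)^n$. By (G5), the products $(f_i|f_j)$ and $(f_i^{-1}|f_j^{-1})$ are at most $2K$ for $i\ne j$. Choose $n$ so that $\len{f_i}>4K+3\kappa$ for all $i$.

By (G1), at most one $i$ has $(g^{-1}|f_i)>2K+\kappa$, and at most one $i$ has $(f_i^{-1}|b)>2K+\kappa$. Let $f$ be a remaining element. Then $(f|fb)>2K+2\kappa$ by \eqref{id2}, so (G1) forces $(g^{-1}|fb)\le2K+2\kappa=:K'$. A second use of \eqref{id2} finishes the proof.
\end{proof}

\begin{definition}\label{diffuse}
Let $(\sigma_s)$ be measures on $\Gamma$ with uniformly bounded mass, indexed by $s\in[0,\infty)$ or by $s\in\mathbb N$. The family is \emph{diffuse} if
\begin{itemize}
\item[(D1)] $\displaystyle\lim_{k\to\infty}\limsup_{s\to\infty}\sup_{x\in\Gamma}\sigma_s\{y:(x|y)\ge k\}=0$;
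\item[(D2)] for all $k$ and $\eps>0$ there is a finite $G\subset\Gamma$ such that
\[
\limsup_{s\to\infty}\sigma_s\{y:(g|y)<k\text{ for all }g\in G\}<\eps .
\]
\end{itemize}
\end{definition}

The next lemma is the main geometric input. Let $a$ be a typical point of an arbitrary finite set, and let $y$ be sampled from a diffuse family. The lemma says that $ay$ determines $a$ up to a bounded number of choices.

\begin{lemma}\label{origin}
Let $(\sigma_s)$ be diffuse and let $\eps>0$. There are $s_0$ and a finite symmetric set $\Phi\ni o$ with the following property. For every finite $A\subset\Gamma$, the pairs in $A\times\Gamma$ can be divided into good and bad pairs so that
\begin{itemize}
\item[(a)] if $(a,z)$ and $(a',z)$ are good, then $a^{-1}a'\in\Phi$;
\item[(b)] $\sum_{(a,z)\text{ bad}}\sigma_s(a^{-1}z)\le\eps|A|$ for all $s\ge s_0$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that all masses are at most one, and it suffices to prove (b) with $6\eps$ in place of $\eps$. Call $\sigma_s(a^{-1}z)$ the \emph{weight} of $(a,z)$. We list six kinds of bad pairs. Each kind will have total weight at most $\eps|A|$ for $s\ge s_0$. Neither $s_0$ nor any other parameter will depend on $A$.

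Choose an integer $k\geq 1$ for which the upper limit in (D1) is less than $\eps$. Put $t_0=k+\ell_0+\kappa$ and $\ell=t_0+2k+\kappa$. Let $G_1$ be given by (D2) for $\ell$ and $\eps$. A pair $(a,z)$ is bad if
\begin{itemize}
\item[(1)] $(z|o)_a\ge k$, or
\item[(2)] $(z|ag)_a<\ell$ for all $g\in G_1$.
\end{itemize}
Suppose that (1) fails and that $(z|x)_a\ge\ell$. Then $(x|o)_a<k+\kappa$ by (G1), and so $(z|x)\ge\len a+t_0$ by \eqref{id1}. Hence, when (1) fails,
\begin{equation}\label{samecone}
(z|x)_a\ge\ell\ \Longrightarrow\ z\text{ and }x\text{ lie in the same cone of level }\len a+t_0 .
\end{equation}
In that case also $(z|a)>\len a-k$. So $z$ belongs to the cone $Q_a$ of level $(\len a-k)^+$ which contains $a$. Let $\mathcal Q_a$ be the family of cones of level $\len a+t_0$ which lie in $Q_a$ and meet $aG_1$. It has at most $|G_1|$ members. If (1) and (2) both fail, then $z$ lies in one of them.

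Fix an integer $N$. Call a cone \emph{heavy} if it contains at least $N$ points of $A$, and \emph{light} otherwise. The heavy cones form a finite rooted tree, possibly empty. Its leaves are disjoint sets, so there are at most $|A|/N$ of them. Partition this tree into as many descending paths as it has leaves, and call these paths \emph{strands}.

Say that $a\in A$ is \emph{exceptional} if $\mathcal Q_a$ contains two heavy cones. These two cones lie on different strands, and at most one of the two strands passes through $Q_a$. Hence some heavy cone in $\mathcal Q_a$ lies on a strand whose first level belongs to $(\len a-k,\len a+t_0]$. Let $x$ be a point of the last cone of this strand, chosen once and for all for each strand. By (G3), some $g\in G_1$ satisfies
\[
(ag|x)\ge\len a+t_0-\kappa\ge\len a+\ell_0 .
\]
Given the strand, there are at most $k+t_0$ possible values of $\len a$. Given also $\len a$ and $g$, Lemma \ref{count} leaves at most $N_0(1+\len g)$ possibilities for $a$. The number of exceptional points is therefore at most
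\[
\frac{|A|}N\,(k+t_0)\sum_{g\in G_1}N_0(1+\len g).
\]
Choose $N$ so that this is at most $\eps|A|$.

Next choose an integer $k_1\ge\ell$ for which the upper limit in (D1) is less than $\eps/(N|G_1|+1)$. Put $k_2=4k_1+\kappa+\ell_0$, and let $G_2$ be given by (D2) for $k_2$ and $\eps$. A pair $(a,z)$ is also bad if
\begin{itemize}
\item[(3)] $a$ is exceptional, or
\item[(4)] $a$ is not exceptional and $z$ lies in a heavy cone of $\mathcal Q_a$, or
\item[(5)] $(z|x)_a\ge k_1$ for some $x\in A$ lying in a light cone of $\mathcal Q_a$, or
\item[(6)] $(z|ag)_a<k_2$ for all $g\in G_2$.
\end{itemize}
In (4) the heavy cone is unique. If $x$ is a fixed point of it, then $(z|x)_a\ge(z|x)-\len a\ge t_0-\kappa\ge k$, so the choice of $k$ bounds the weight. In (5) there are at most $N|G_1|$ candidates $x$ for each $a$, so the choice of $k_1$ bounds the weight. The bounds for the other four kinds are immediate. This proves (b).

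All remaining pairs are good. If $(a,z)$ is good, then $z$ lies in a light cone of $\mathcal Q_a$. By \eqref{samecone} and the failure of (5), we have $(z|x)_a<k_1$ for every $x\in A$.

Now let $(a,z)$ and $(a',z)$ be good. Then $d(a,a')<2k_1$ by \eqref{id2}. Choose $g,g'\in G_2$ with $(z|ag)_a\ge k_2$ and $(z|a'g')_{a'}\ge k_2$. Moving the base point from $a'$ to $a$ and using (G1), we obtain
\[
(a^{-1}a'g'\,|\,g)=(a'g'|ag)_a\ge k_2-2k_1-\kappa=2k_1+\ell_0 .
\]
By Lemma \ref{count} with $u=2k_1$, the element $a^{-1}a'$ lies in a finite set which depends only on $k_1$ and $G_2$. This proves (a).
\end{proof}

\subsection{Proof of Theorem \ref{mean}(i)}

\begin{lemma}\label{product}
There are a finite set $\Sigma\subset\Gamma$ and $c>0$ such that $\max_{g\in\Sigma}|AgB|\ge c|A||B|$ for all finite $A,B\subset\Gamma$.
\end{lemma}

\begin{proof}
Let $V_n$ be the set of the $2^n$ words of length $n$ in the letters $\alpha,\beta$. If the lemma is false, then for each $n$ there are finite nonempty sets $A_n,B_n$ with
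\begin{equation}\label{violate}
|A_nwf_iB_n|<|A_n||B_n|/n\qquad\text{for all }w\in V_n,\ i\le3 .
\end{equation}
Take $w\in V_n$ and $b\in B_n$ independent and uniform. Let $f=f(w,b)$ be given by Lemma \ref{extend}, and let $\sigma_n$ be the law of $y=wfb$. Then $(w|y)\ge n/K-K-K'$.

The family $(\sigma_n)$ is diffuse. Indeed, let $g$ be the prefix of $w$ of length $j\le n$. Then $(g|y)\ge j/K-K-K'-\kappa$ by (G5) and (G1), which gives (D2) with $G=V_j$ and $j$ large. Next, suppose that two outcomes $y,y'$ satisfy $(x|y)\ge k$ and $(x|y')\ge k$. For large $n$, (G1) shows that their words satisfy $(w|w')\ge k-3\kappa$. So $w$ and $w'$ have a common prefix of length at least $(k-3\kappa-K)/K$, which gives (D1).

Apply Lemma \ref{origin} with $\eps=1/2$ and $A=A_n$. For large $n$ there are $w$ and $i$ such that $(a,awf_ib)$ is good for at least $|A_n||B_n|/6$ pairs $(a,b)$. By (a), each value of $awf_ib$ arises from at most $|\Phi|$ of these pairs. This contradicts \eqref{violate} once $n>6|\Phi|$.
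\end{proof}

Let $B=(\xi^\dagger_s)^{-1}$ be independent of $\xi$. By \eqref{duality} and left invariance, $E|B|=E|\xi_s|$ and $P(y\in\xi^A_s)=P(y\in AB)$ for every finite $A$. The Markov property now gives
\[
E|\xi_{t+1+s}|=E|\xi_{t+1}B| .
\]
Condition on $\xi_t$ and $B$, and choose $g\in\Sigma$ with $|\xi_tgB|\ge c|\xi_t||B|$. Each element of $\xi_tgB$ belongs to $\xi_{t+1}B$ with conditional probability at least $\min_{g'\in\Sigma}P(g'\in\xi_1)>0$. Therefore
\[
E|\xi_{t+1+s}|\ge c\,E|\xi_t|\,E|\xi_s| .
\]
Thus $t\mapsto cE|\xi_{t-1}|$ is supermultiplicative on $[1,\infty)$, and hence at most $e^{rt}$. $\hfill\square$

\medskip
On the event of survival, $|\xi^A_t|\to\infty$ almost surely. This is clear for $\delta=0$. For $\delta>0$ it follows from L\'evy's zero-one law, since the extinction probability is bounded below on sets of bounded size. If the process survives, Fatou's lemma gives $E|\xi_t|\to\infty$, and Theorem \ref{mean}(i) then gives $r>0$. \emph{From now on we assume that $r>0$.}

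\subsection{Compactness of the expectation semigroup}
Put $m_t(x)=e^{-rt}P(x\in\xi_t)$ and $\check m_t(x)=m_t(x^{-1})$. These measures have mass in $[1,C]$. The Markov property and additivity give
\begin{equation}\label{conv}
m_t(x)m_s(y)\le m_{t+s}(xy),\qquad m_{t+s}\le m_t*m_s,\qquad \check m_{t+s}\le\check m_t*\check m_s .
\end{equation}
Counting paths of arrows gives $\sum_xP(x\in\xi_t)e^{\len x}\le\exp\{t\sum_s\lambda(s)e^{\len s}\}$. So there is an integer $L$ such that
\begin{equation}\label{small}
m_t(x)\le e^{-rt},\qquad m_t\{x:\len x>Lt\}\le e^{-t}.
\end{equation}
The same two bounds hold for $\check m_t$.

\begin{lemma}\label{mdiffuse}
The family $(m_s)$ is diffuse.
\end{lemma}

\begin{proof}
\emph{Step 1: {\rm(D1)} holds for $(m_s)$ and for $(\check m_s)$.} Let $u\le s$ be an integer and let $k\ge Lu+\ell_0$. By \eqref{conv}, \eqref{small} and Lemma \ref{count},
\[
m_s\{y:(x|y)\ge k\}\le C\sup_bm_u\{g:(gb|x)\ge k\}\le C\big(e^{-u}+N_0(1+2Lu)e^{-ru}\big).
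\]
The right side tends to $0$ as $u\to\infty$. The proof for $\check m$ is the same.

\emph{Step 2: $m_t\{x:\len x\le u\}\to0$ for each integer $u$.} Fix $g$ with $\len g\ge u+\ell_0+K'$, and let $Q=\{y:(g|y)\ge u+\ell_0\}$. By Lemma \ref{extend}, for every $b$ one of the three points $gf_ib$ lies in $Q$. So \eqref{conv} gives
\[
m_{t+1}(Q)\ge\tfrac13\min_im_1(gf_i)=:c_0>0,\qquad t\ge0 .
\]
By Lemma \ref{count}, each point of $\Gamma$ belongs to at most $N_0(1+2u)$ of the sets $xQ$ with $\len x\le u$. Take finitely many such $x$, arbitrary times $t_x$, and $s\ge1+\max_xt_x$. Then \eqref{conv} yields
\[
c_0\sum_xm_{t_x}(x)\le\sum_xm_s(xQ)\le CN_0(1+2u).
\]
Hence $\sum_{\len x\le u}\sup_tm_t(x)<\infty$. Since $m_t(x)\to0$ for each $x$, the claim follows by dominated convergence.

\emph{Step 3: {\rm(D2)} holds.} Fix $k$ and $\eps$. By Steps 1 and 2, we can choose $k'$ and then $u$ so that
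\[
\sup_bm_u\{g:(g^{-1}|b)\ge k'\}<\eps,\qquad m_u\{g:\len g<k+k'\}<\eps .
\]
Choose a finite $G$ with $m_u(\Gamma\setminus G)<\eps$. Fix $b$. By \eqref{id2}, every $g$ outside a set of $m_u$-measure $3\eps$ belongs to $G$ and satisfies $(g|gb)\ge k$. Since $m_s\le m_u*m_{s-u}$, the set in (D2) has $m_s$-measure at most $3C\eps$ for $s\ge u$.
\end{proof}

Let $\mathcal B$ be the Banach space of left-invariant real functions $F$ on the finite subsets of $\Gamma$ with $F(\emptyset)=0$ and
\[
\|F\|_*:=\sup_{A\neq\emptyset}|F(A)|/|A|<\infty .
\]
The normalized expectation semigroup is $T_tF(A)=e^{-rt}EF(\xi^A_t)$. It preserves positivity, and it is uniformly bounded on $\mathcal B$ by Theorem \ref{mean}(i). Write $F(o)$ for $F(\{o\})$, and $\partial_zF(B)=F(B\cup\{z\})-F(B)$.

For finite $D\subset\Gamma$ put $F_D(A)=|AD|$. If $f(B)=\mathbf 1\{B\cap D^{-1}=\emptyset\}$, then
\begin{equation}\label{span}
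\langle f,X^A_t\rangle=F_{D\cup\{o\}}(\xi^A_t)-F_D(\xi^A_t).
\end{equation}
These $f$ span the functions on $\mathcal P$ that depend on finitely many sites, and such functions are dense in $C(\mathcal P)$. It will therefore be enough to study the $F_D$.

Call a set $Z$ \emph{$\Phi$-separated} if $z^{-1}z'\notin\Phi$ for all distinct $z,z'\in Z$.

\begin{definition}
Let $\mathcal C$ be the set of $F\in\mathcal B$ with the following two properties.
\begin{itemize}
\item[(C1)] For all finite $B,R$ and all $z$, we have $\partial_zF(B)\ge0$ and
\[
0\le\partial_zF(R)-\partial_zF(B\cup R)\le F(o)-\partial_zF(B).
\]
\item[(C2)] For each $\eps>0$ there is a finite symmetric $\Phi\ni o$ such that $F(Z)\ge(F(o)-\eps)|Z|$ for all finite $\Phi$-separated $Z$.
\end{itemize}
\end{definition}

The set $\mathcal C$ is closed under sums and nonnegative multiples. By (C1), $\partial_zF(B)$ lies in $[0,F(o)]$ and is nonincreasing in $B$.

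Property (C1) holds whenever $F(A)$ is the measure of a union $E_A=\bigcup_{a\in A}E_a$. Indeed, the two differences in (C1) are then the measures of $(E_z\cap E_B)\setminus E_R$ and of $E_z\cap E_B$. In particular (C1) holds for
\[
T_sF_D(A)=e^{-rs}E\Big|\bigcup_{a\in A}\xi^a_sD\Big| .
\]

\begin{lemma}\label{compact}
\
\begin{itemize}
\item[(i)] Let $D$ be finite. Every sequence $s_n\to\infty$ has a subsequence along which $T_{s_n}F_D$ converges in $\mathcal B$ to an element of $\mathcal C$.
\item[(ii)] Along some sequence $t\to\infty$, the averages $t^{-1}\int_0^tT_sF_{\{o\}}\,\mathrm ds$ converge pointwise to a function $h\in\mathcal C$. It satisfies $T_th=h$ for all $t$, and $c|A|\le h(A)\le C|A|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma_s(y)=\sum_{x\in D}m_s(yx^{-1})$. Right multiplication by $x$ moves every point by $\len x$, so $(\sigma_s)$ is diffuse by Lemma \ref{mdiffuse}. Also $e^{-rs}P(z\in\xi^a_sD)\le\sigma_s(a^{-1}z)$. Given $\eps$, take $\Phi$ and $s_0$ from Lemma \ref{origin}.

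For finite $A$ let $A_z=\{a\in A:z\in\xi^a_sD\}$, and define
\[
\widetilde F_s(A)=e^{-rs}E\sum_z\sum_{a\in A_z}\frac1{|A_z\cap a\Phi|}.
\]
If $A_z\neq\emptyset$, the inner sum is at least one. By Lemma \ref{origin}(a), the terms for which $(a,z)$ is good add up to at most one. Each other term is at most one. So Lemma \ref{origin}(b) gives
\begin{equation}\label{local}
0\le\widetilde F_s(A)-T_sF_D(A)\le\eps|A|,\qquad s\ge s_0 .
\end{equation}

By left invariance, $\widetilde F_s(A)=\sum_{a\in A}\varphi_s(a^{-1}A\cap\Phi)$, where $\varphi_s$ is a function on the subsets of $\Phi$ with values in $[0,C|D|]$. Thus the $\widetilde F_s$ stay in a bounded subset of a finite-dimensional subspace of $\mathcal B$. Since $\eps$ is arbitrary, a diagonal argument gives a convergent subsequence of $T_{s_n}F_D$.

If $Z$ is $\Phi$-separated, then $\widetilde F_s(Z)=|Z|\,T_sF_D(o)$. So \eqref{local} gives
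\begin{equation}\label{additive}
T_sF_D(Z)\ge(T_sF_D(o)-\eps)|Z|,\qquad s\ge s_0 .
\end{equation}
Both \eqref{additive} and (C1) pass to pointwise limits as $s\to\infty$, and to pointwise limits of time averages. This proves (i).

For (ii), there are only countably many finite sets, so a pointwise limit $h$ exists along a subsequence. We have just seen that $h\in\mathcal C$. Dominated convergence gives $T_th=h$, and Theorem \ref{mean}(i) gives $h(o)\ge1$ and $h(A)\le C|A|$. Finally, take $\Phi$ from (C2) with $\eps=1/2$. Every $A$ has a $\Phi$-separated subset of size at least $|A|/|\Phi|$. Since $h$ is increasing, $h(A)\ge|A|/(2|\Phi|)$.
\end{proof}

\subsection{Proof of Theorem \ref{mean}(ii)}\label{ergodic}
We need an auxiliary random walk $Y_0=o,Y_1,\dots$ on $\Gamma$, whose increments $Y_{j-1}^{-1}Y_j$ are independent and uniform on $S\cup\{o\}$. It is independent of the contact process. Let $\theta_j$ be the law of $Y_j$, and let $R_j=\{Y_0,\dots,Y_j\}$.

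The support of $\theta_1$ contains $o$ and generates a nonamenable group. By Kesten's criterion \cite{K}, convolution by $\theta_1$ has norm $\rho<1$ on $\ell^2(\Gamma)$. In particular the walk is transient, so $E|R_j|\ge cj$.

For $H\in\mathcal C$ define the \emph{overlap} of $z$ with $B$ by
\[
\Omega_H(B,z)=H(o)-\partial_zH(B)\in[0,H(o)].
\]
It is nondecreasing in $B$. We first show that a long walk from a typical point of $A$ ends at a site with little overlap.

\begin{lemma}\label{overlap}
Let $H\in\mathcal C$. Then
\[
\lim_{j\to\infty}\ \sup_{0<|A|<\infty}\frac1{|A|}\sum_{a\in A}E\,\Omega_H(\xi^A_1,aY_j)=0 .
\]
\end{lemma}

\begin{proof}
Fix $\eps>0$ and $q\in\mathbb N$, and take $\Phi$ from (C2). For each $a\in A$ sample $q$ copies of $aY_j$, all samples being independent. Discard a sample $z$ if another sample lies in $z\Phi$. The remaining samples form a $\Phi$-separated set $Z$. With $\mu=\mathbf 1_A*\theta_j$, the expected number of discarded samples is at most
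\[
q^2\sum_{g\in\Phi}\sum_y\mu(y)\mu(yg)\le q^2|\Phi|\rho^{2j}|A| .
\]
For every finite $B$, properties (C2) and (C1) give
\[
(H(o)-\eps)|Z|\le H(B\cup Z)\le H(B)+\sum_{z\in Z}\partial_zH(B).
\]
Hence $\sum_{z\in Z}\Omega_H(B,z)\le\eps|Z|+H(o)|B|$. Take $B=\xi^A_1$, add the discarded samples, take expectations and divide by $q|A|$. This gives
\[
\frac1{|A|}\sum_{a\in A}E\,\Omega_H(\xi^A_1,aY_j)\le\eps+\frac{H(o)E|\xi_1|}q+H(o)\,q|\Phi|\rho^{2j}.
\]
Let $j\to\infty$, then $q\to\infty$, and then $\eps\to0$.
\end{proof}

\begin{lemma}\label{doeblin}
For every finite $D$ there is $c_D\ge0$ such that $\|T_sF_D-c_Dh\|_*\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Since $T_th=h$, the supremum of $T_sF_D(A)/h(A)$ over nonempty $A$ is nonincreasing in $s$, and the infimum is nondecreasing. Call their limits $b^+$ and $b^-$, so that $0\le b^-\le b^+<\infty$. It is enough to show that $b^+=b^-$. Suppose that $b^+>b^-$.

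Let $F\in\mathcal C$ be a limit in $\mathcal B$ of $T_{s_n}F_D$, as in Lemma \ref{compact}. The functions
\[
U^+=b^+h-F,\qquad U^-=F-b^-h
\]
are nonnegative. Moreover $T_{s_n+1}F_D\to T_1F$ in $\mathcal B$, and $h(A)$ is comparable to $|A|$. So $T_1F/h$ has supremum $b^+$ and infimum $b^-$. Therefore
\begin{equation}\label{zero}
\inf_{A\neq\emptyset}T_1U^+(A)/|A|=\inf_{A\neq\emptyset}T_1U^-(A)/|A|=0 .
\end{equation}
We shall contradict \eqref{zero}. Put $H=b^+h+F\in\mathcal C$ and $\Omega=\Omega_H$. By (C1), each $U\in\{U^+,U^-\}$ satisfies
\begin{equation}\label{stable}
|\partial_zU(B)|\le H(o),\qquad|\partial_zU(B\cup R)-\partial_zU(R)|\le\Omega(B,z).
\end{equation}

\emph{Step 1: a path whose last site increases $U$.} We have
\[
h(o)+\sum_{i=1}^jE\,\partial_{Y_i}h(R_{i-1})=Eh(R_j)\ge cj .
\]
So $E\,\partial_{Y_j}h(R_{j-1})\ge c/2$ for infinitely many $j$. Now $U^++U^-=(b^+-b^-)h$, and the increments of $U^\pm$ are bounded. Hence there are $U\in\{U^+,U^-\}$ and $\eta>0$ such that
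\[
P\big(\partial_{Y_j}U(R_{j-1})\ge2\eta\big)\ge2\eta
\]
for infinitely many $j$. Fix such a $j$, so large that the supremum in Lemma \ref{overlap} is at most $\eta^2$.

Let $A$ be any finite nonempty set. By Markov's inequality,
\[
\sum_{a\in A}P\big(\partial_{Y_j}U(R_{j-1})\ge2\eta,\ \Omega(\xi^A_1,aY_j)\le\eta\big)\ge\eta|A| .
\]
So the walk has a trajectory $y_0=o,y_1,\dots,y_j$ such that, with $R=\{y_0,\dots,y_{j-1}\}$ and $z=y_j$,
\[
\partial_zU(R)\ge2\eta,\qquad\sum_{a\in A}P\big(\Omega(\xi^A_1,az)\le\eta\big)\ge\eta|A| .
\]
In particular $z\notin R$. Let $\Lambda=R\cup\{z\}$. By greedy colouring, $A$ splits into at most $(j+1)^2$ classes, within each of which the sets $a\Lambda$ are disjoint. One class $A'$ satisfies
\begin{equation}\label{class}
\sum_{a\in A'}P\big(\Omega(\xi^A_1,az)\le\eta\big)\ge\frac{\eta|A|}{(j+1)^2}.
\end{equation}

\emph{Step 2: the infection follows many copies of this path.} For $a\in A'$, consider the recovery marks at $a\Lambda$ and the arrows with an endpoint in $a\Lambda$, during $[0,1]$. Let $\mathcal E_a$ be the event that these consist exactly of one arrow from $ay_{i-1}$ to $ay_i$ for each $i$ with $y_i\ne y_{i-1}$, arriving in the order of $i$. There are only finitely many trajectories of length $j$, so $P(\mathcal E_a)\ge p_0$ for some $p_0>0$ independent of $A$.

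Let $\zeta_a$ be the set of sites infected at time $1$ from $A\setminus a\Lambda$ by paths which avoid $a\Lambda$. Then $\zeta_a\subset\xi^A_1$, and $\zeta_a$ is independent of $\mathcal E_a$. On $\mathcal E_a$ we have $\xi^A_1=\zeta_a\cup a\Lambda$. Put
\[
A''=\{a\in A':\mathcal E_a\text{ occurs and }\Omega(\zeta_a,az)\le\eta\}.
\]
By independence, the monotonicity of $\Omega$ and \eqref{class},
\[
E|A''|\ge p_0\eta|A|/(j+1)^2 .
\]

\emph{Step 3: removing the last sites.} Remove the points $az$, $a\in A''$, from $\xi^A_1$ one at a time. The sets $a\Lambda$ are disjoint. So, just after $az$ is removed, the remaining set has the form $B\cup aR$ with $B\subset\zeta_a$. By \eqref{stable}, this removal lowers $U$ by
\[
\partial_{az}U(B\cup aR)\ge\partial_zU(R)-\Omega(\zeta_a,az)\ge\eta .
\]
The final value of $U$ is nonnegative, so $U(\xi^A_1)\ge\eta|A''|$. Consequently
\[
T_1U(A)\ge\frac{e^{-r}p_0\eta^2}{(j+1)^2}\,|A|
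\]
for every finite $A$. This contradicts \eqref{zero}.
\end{proof}

By the construction of $h$ we have $c_{\{o\}}=1$, so $h(A)=\lim_te^{-rt}E|\xi^A_t|$. By \eqref{span} and Lemma \ref{doeblin}, the uniform convergence in Theorem \ref{mean}(ii) holds for every $f$ depending on finitely many sites, with some constant $\pi(f)$ in place of $\langle f,\pi\rangle$. The functional $\pi$ is linear and positive, and $\pi(1)=1$. It is therefore given by a probability measure on $\mathcal P$. Since $e^{-rt}E\langle|f|,X^A_t\rangle\le C|A|\sup|f|$, the convergence extends to all $f\in C(\mathcal P)$. $\hfill\square$

\subsection{Proof of Theorem \ref{SLLN} along lattice times}\label{lattice}
Let $(\mathcal F_t)$ be the filtration of the graphical construction. The following estimate takes the place of the $L^p$ bound for independent families in \cite{EHK}.

\begin{lemma}\label{keylemma}
Let $F=h$, or let $F=F_D$ with $D$ finite. There is $C<\infty$ such that, for all finite $A$ and all $s,t\ge0$,
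\[
E\Big[\big(e^{-r(t+s)}F(\xi^A_{t+s})-e^{-rt}T_sF(\xi^A_t)\big)^2\Big]\le C|A|e^{-rt}.
\]
\end{lemma}

\begin{proof}
Consider the martingale
\[
M_u=E\big(e^{-r(t+s)}F(\xi^A_{t+s})\mid\mathcal F_u\big)=e^{-ru}T_{t+s-u}F(\xi^A_u),\qquad0\le u\le t+s .
\]
By the backward equation, it is continuously differentiable between the finitely many jumps of $\xi^A$. Its quadratic variation is therefore the sum of its squared jumps. By (C1), $|\partial_zT_vF|\le T_vF(o)\le C$ for all $v$, so a jump at time $u$ has size at most $Ce^{-ru}$. Jumps occur at rate at most $C|\xi^A_u|$. Hence
\[
E(M_{t+s}-M_t)^2\le C\int_t^\infty e^{-2ru}E|\xi^A_u|\,\mathrm du\le C|A|e^{-rt}.\qedhere
\]
\end{proof}

Taking $F=h$ and $t=0$ shows that the martingale $W^A_t$ is bounded in $L^2$. Its limit $W^A$ has mean $h(A)$ and variance at most $C|A|$. By Doob's inequality, $W^*:=\sup_tW^A_t$ is in $L^2$. The lower bound on $h$ gives
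\begin{equation}\label{dominate}
e^{-rt}|\xi^A_t|\le CW^*,\qquad t\ge0 .
\end{equation}

By Chebyshev's inequality, $P(W^B=0)\le C/|B|$ for every finite nonempty $B$. Apply the strong Markov property at the first time at which $|\xi^A_t|\ge N$. This time is finite on survival, so the probability that $\xi^A$ survives and $W^A=0$ is at most $C/N$. Thus $W^A>0$ almost surely on survival. On extinction, clearly $W^A=0$.

Now fix a finite $D$ and $\tau\in(0,1]$, and let $s$ be a multiple of $\tau$. By Lemma \ref{keylemma} and the Borel--Cantelli lemma,
\[
e^{-r(n\tau+s)}F_D(\xi^A_{n\tau+s})-e^{-rn\tau}T_sF_D(\xi^A_{n\tau})\to0\qquad\text{a.s.}
\]
On the other hand, \eqref{dominate} gives
\[
\big|e^{-rn\tau}T_sF_D(\xi^A_{n\tau})-c_DW^A_{n\tau}\big|\le CW^*\,\|T_sF_D-c_Dh\|_* .
\]
Let $n\to\infty$, and then let $s\to\infty$ using Lemma \ref{doeblin}. We conclude that
\begin{equation}\label{latticelimit}
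\lim_{n\to\infty}e^{-rn\tau}F_D(\xi^A_{n\tau})=c_DW^A\qquad\text{a.s.}
\end{equation}

\subsection{From lattice times to continuous time}
Let $J_n$ be the number of jumps of $\xi^A$ in $(n\tau,(n+1)\tau]$, and let $I_n$ be the integral of the total jump rate over this interval. Then
\[
E(J_n-I_n)^2=EI_n\le C|A|e^{rn\tau},
\]
so $e^{-rn\tau}(J_n-I_n)\to0$ almost surely. By \eqref{dominate}, $e^{-rn\tau}I_n\le C\tau W^*$, where $C$ does not depend on $\tau\le1$. For $t$ in this interval,
\[
|F_D(\xi^A_t)-F_D(\xi^A_{n\tau})|\le|D|J_n .
\]
Together with \eqref{latticelimit}, this yields
\[
\limsup_{t\to\infty}\big|e^{-rt}F_D(\xi^A_t)-c_DW^A\big|\le c_DW^A(1-e^{-r\tau})+C|D|\tau W^*\qquad\text{a.s.}
\]
Let $\tau\to0$ along a sequence. By \eqref{span}, almost surely \eqref{strong.law} holds for all $f$ depending on finitely many sites. Uniform approximation and \eqref{dominate} extend it to all $f\in C(\mathcal P)$ simultaneously. Convergence in $L^2$ follows from \eqref{dominate} by dominated convergence. This completes the proof of Theorem \ref{SLLN}. $\hfill\square$

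\subsection{Proof of Corollary \ref{eigen}}
Let $\nu_t$ be the measure in the statement. It is $\Gamma$-invariant, and its restriction to $\mathcal P$ is $e^{-rt}EX^{\{o\}}_t$. By Theorem \ref{mean}(ii), this restriction converges weakly to $h(o)\pi$. The translates of $\mathcal P$ are compact and open, and they cover the space of nonempty sets. Hence $\nu_t$ converges vaguely to an invariant measure $\nu$ whose restriction to $\mathcal P$ is $h(o)\pi$.

The dual process has the same growth rate $r$. Let $h^\dagger$ be its function from Theorem \ref{mean}(ii). By \eqref{duality}, for finite $D$,
\[
\nu\{B:B\cap D\ne\emptyset\}=\lim_{t\to\infty}e^{-rt}E|\xi^{\dagger D}_t|=h^\dagger(D).
\]
A second use of \eqref{duality} gives
\[
\int\nu(\mathrm dB)\,P(\xi^B_t\cap D\ne\emptyset)=Eh^\dagger(\xi^{\dagger D}_t)=e^{rt}h^\dagger(D).
\]
By inclusion--exclusion, a locally finite measure on the nonempty subsets of $\Gamma$ is determined by its values on the sets $\{B:B\cap D\ne\emptyset\}$. So $\nu$ is an eigenmeasure with eigenvalue $r$. $\hfill\square$

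\end{document}
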